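\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,indentfirst}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\bU}{\mathbf U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}
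\title{Propagation and instantaneous loss of density integrability for the compressible Navier--Stokes and Navier--Stokes--Poisson equations under Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global small-energy weak solutions with vacuum, Hoff-type regularity and a uniform $L^{q_0}$ density bound under the no-slip condition, in any smooth bounded domain in two or three dimensions and for every $\gamma>1$. In two dimensions all physical viscosities are allowed if $2\gamma\le q_0\le3\gamma$, and $\lambda\ge2\mu q_0/(\pi\gamma)$ suffices for larger $q_0$. We then prove that a restriction of this order is necessary. In the unit disk, for any viscosities, there is a continuous initial density of arbitrarily small energy for which no weak solution obeying the energy inequality has density in $L^\infty(0,T;L^q)$, for any $T>0$ and $q\ge C_\gamma(3+\lambda/\mu)$. In particular, Hoff's theory of bounded densities with vacuum fails at a no-slip wall. These results extend a theorem of Wang and Zhong (arXiv:2611.01792) and determine the order of its viscosity threshold.
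\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be a smooth bounded domain. We consider
\begin{equation}\label{sys}
\begin{cases}
\rho_t+\divv(\rho\bu)=0,\\
(\rho\bu)_t+\divv(\rho\bu\otimes\bu)+\nabla P=\cL\bu+\iota\rho\nabla\phi,\\
\Delta\phi=\rho-\bar\rho,
\end{cases}
\qquad \cL:=\mu\Delta+(\mu+\lambda)\nabla\divv .
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $\bu$ and the potential $\phi$. The pressure is $P=a\rho^\gamma$ with $a>0$, $\gamma>1$, and $\bar\rho>0$ is the mean initial density. The choice $\iota=1$ gives the Navier--Stokes--Poisson (NSP) system, and $\iota=0$ gives the Navier--Stokes (NS) system. The viscosities always lie in the physical range
\begin{equation}\label{phys}
\mu>0,\qquad 2\mu+N\lambda\ge0 .
\end{equation}
The initial and boundary conditions are
\begin{equation}\label{ibc}
(\rho,\rho\bu)|_{t=0}=(\rho_0,\rho_0\bu_0),\qquad \bu|_{\partial\Omega}=\mathbf 0,\qquad \partial_{\mathbf n}\phi|_{\partial\Omega}=0,\qquad \int_\Omega\phi\dd x=0 .
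\end{equation}

\subsection{Background and motivation}

Put
\[
\nu:=2\mu+\lambda,\qquad \kappa:=\frac{\mu}{3\mu+\lambda}.
\]
By \eqref{phys}, $\kappa\le1/2$ if $N=2$ and $\kappa\le3/7$ if $N=3$. Along particle paths $\nu(\log\rho)^{\textstyle\cdot}+P=-F$, where $F=\nu\divv\bu-P$ is the effective viscous flux. In the whole space $F$ is smoother than $P$, and this identity bounds the density. At a no-slip wall, $F$ contains a harmonic part which is no smoother than $P$. To leading order it equals $-\kappa\Pi P$, where $\Pi$ is the projection onto harmonic functions.

Earlier work absorbs this part by taking $\kappa$ small. We ask whether that assumption belongs to the method or to the equations. The answer depends on the integrability that one wants to propagate.

\subsection{Related work}

Finite-energy weak solutions were constructed by Lions \cite{L} and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. For small energy, Hoff \cite{H95,H05} obtained more regular solutions with bounded, possibly discontinuous density, in the whole space and, with vacuum, in a half-space with slip conditions. See \cite{HLX,CL} for classical solutions with vacuum in the whole space and under slip conditions.

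Under the no-slip condition, known $L^\infty$ bounds require some regularity of the density near the wall. This is the case for the strong solutions of \cite{MN,DT}, and for those of Fan and Li \cite{FL}, who allow vacuum away from the boundary. Perepelitsa \cite{P14,P18} treats positive densities with a H\"older condition at the boundary, for large $\lambda/\mu$. Hoff and Perepelitsa \cite{HP} showed that density interfaces can become tangent to the wall instantly.

Huang, Xin and Yan \cite{HXY} state as open the existence of global no-slip solutions with $\rho\in L^\infty_{t,x}$ and $\nabla\bu\in L^\infty_tL^2_x$. They propagate instead the $L^{q_0}$ norm of $\rho$ in a disk, for $1<\gamma<2$, $q_0=12\gamma/(\gamma-1)$ and large $\lambda/\mu$. Wang and Zhong treated the half-plane in \cite{WZ1}. Their paper \cite{WZ} is the closest to ours. It covers NS and NSP in the unit disk for $1<\gamma<2$, $q_0>4\gamma$ and $\lambda\ge\lambda_*(\gamma,q_0,\mu)$, with $\lambda_*$ unspecified, and it expresses the harmonic part of the flux through the Bergman kernel. The extension to general domains is posed there as a problem.

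\subsection{Notation and main results}

We write $\int f=\int_\Omega f\dd x$, $\langle f\rangle=|\Omega|^{-1}\int f$, $\|\cdot\|_p=\|\cdot\|_{L^p}$, $f_\pm=\max\{\pm f,0\}$, $\dot f=f_t+\bu\cdot\nabla f$ and $\sigma=\min\{1,t\}$. The relation $A\asymp B$ means $cB\le A\le CB$. Set
\begin{gather*}
\fa(\bu,\bv):=\int\big(\mu\nabla\bu:\nabla\bv+(\mu+\lambda)\divv\bu\divv\bv\big),\qquad W(\rho):=\frac{a\rho^\gamma}{\gamma-1},\\
G(\rho|r):=W(\rho)-W(r)-W'(r)(\rho-r),\qquad
E_0:=\int\Big(\frac12\rho_0|\bu_0|^2+G(\rho_0|\bar\rho)+\frac\iota2|\nabla\phi_0|^2\Big),
\end{gather*}
where $\phi_0$ is the potential of $\rho_0$.

\begin{definition}\label{def}
A weak solution on $[0,T]$ is a triple with
\[
0\le\rho\in L^\infty(0,T;L^{2\gamma}),\qquad \bu\in L^2(0,T;H^1_0),\qquad (\rho,\rho\bu)\in C([0,T];H^{-1})
\]
and the following properties. The initial values are attained, and $\phi(t)$ solves the Neumann problem in \eqref{sys}, \eqref{ibc}. The first two equations of \eqref{sys} hold against test functions in $C^1(\overline\Omega\times[0,T])$, which vanish on $\partial\Omega$ in the case of the momentum equation. Finally,
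\begin{equation}\label{ei}
\int\Big(\frac12\rho|\bu|^2+G(\rho|\bar\rho)+\frac\iota2|\nabla\phi|^2\Big)(t)+\int_0^t\fa(\bu,\bu)\dd t'\le E_0\quad\text{for a.e. }t .
\end{equation}
A global weak solution is a weak solution on every $[0,T]$.
\end{definition}

Let $\varpi_2:=2$ and $\varpi_3:=4\pi/(3\sqrt3)$. Given $q_0$, let $\ell:=q_0$ if $N=2$ and $\ell:=3q_0/(q_0+3)$ if $N=3$.

\begin{theorem}\label{t1}
Let $\gamma>1$ and $2\gamma\le q_0<\infty$, with $q_0>6$ if $N=3$. Assume that
\begin{equation}\label{V}
q_0\le3\gamma\qquad\text{or}\qquad \frac{\varpi_N\,\mu}{3\mu+\lambda}<\sin\frac{\pi\gamma}{q_0+\gamma}.
\end{equation}
For every $\widehat\rho>0$ there are $\varepsilon,\alpha,C>0$, depending only on $\Omega,a,\gamma,\mu,\lambda,q_0,\bar\rho,\widehat\rho$, with the following property. If $M\ge1$,
\begin{equation}\label{data}
\rho_0\ge0,\quad\langle\rho_0\rangle=\bar\rho,\quad\|\rho_0\|_{q_0}\le\widehat\rho,\quad\bu_0\in H^1_0,\quad\|\nabla\bu_0\|_2\le M,
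\end{equation}
and
\begin{equation}\label{small}
E_0\le\varepsilon M^{-4/(\ell-2)},
\end{equation}
then \eqref{sys}, \eqref{ibc} has a global weak solution such that $\sup_t\|\rho\|_{q_0}\le2\widehat\rho$, $\rho\in C([0,\infty);L^q)$ for $1\le q<q_0$, and
\begin{align}\label{est}
&\operatorname*{ess\,sup}_{t>0}\,e^{\alpha t}\int\big(\rho|\bu|^2+G(\rho|\bar\rho)+\iota|\nabla\phi|^2+\sigma|\nabla\bu|^2+\sigma^2\rho|\dot\bu|^2\big)\notag\\
&\qquad+\int_0^\infty e^{\alpha t}\int\big(|\nabla\bu|^2+\sigma\rho|\dot\bu|^2+\sigma^2|\nabla\dot\bu|^2\big)\dd t\le CE_0 .
\end{align}
\end{theorem}

For large $q_0$ a condition like \eqref{V} cannot be avoided, even for bounded data and short times.

\begin{theorem}\label{t2}
For every $\gamma>1$ there is a constant $C_\gamma$, depending only on $\gamma$, with the following property. Let $\Omega$ be the unit disk, $\iota\in\{0,1\}$, $a,\bar\rho,\xi>0$, and let $\mu,\lambda$ satisfy \eqref{phys}. There is $\rho_0\in C(\overline\Omega)$, smooth except at one boundary point, with
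\[
0\le\rho_0\le\bar\rho+\xi,\qquad\langle\rho_0\rangle=\bar\rho,
\]
such that for every $T>0$, every weak solution on $[0,T]$ with data $(\rho_0,\bu_0=\mathbf 0)$ satisfies
\[
\rho\notin L^\infty(0,T;L^q)\qquad\text{whenever}\quad C_\gamma\,\frac{3\mu+\lambda}{\mu}\le q\le\infty .
\]
\end{theorem}

These data satisfy $\|\rho_0-\bar\rho\|_1\le2\pi\xi$, so their energy tends to zero with $\xi$.

\begin{corollary}\label{cor}
In the unit disk, for $q_0\ge2\gamma$, let $\lambda_*(q_0)$ be the infimum of all $\lambda'\ge-\mu$ such that the conclusion of Theorem~\ref{t1} holds for every $\lambda\ge\lambda'$. Then $\lambda_*(q_0)=-\mu$ for $q_0\le3\gamma$, and in general
\[
\frac{q_0}{C_\gamma}-3\le\frac{\lambda_*(q_0)}{\mu}\le\frac{2q_0}{\pi\gamma}.
\]
\end{corollary}

The lower bound is Theorem~\ref{t2}. The upper bound follows from \eqref{V}, since $1/\sin x<1/x+1/2$ on $(0,\pi/2]$.

\begin{remark}
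Theorem~\ref{t1} contains Theorems 1.1 and 1.2 of \cite{WZ}. It removes the restrictions to the disk and to $\gamma<2$, lowers $q_0>4\gamma$ to $q_0\ge2\gamma$, and includes three dimensions. In \cite{WZ} the hypothesis is $E_0\le\varepsilon M^{-6/\vartheta}$ with some $\vartheta<3/8$. The conclusion there is \eqref{est} with $\alpha=0$, with $\sigma^3$ for $\sigma^2$, and with $E_0^\vartheta$ for $E_0$. Applying Theorem~\ref{t1} with exponent $3\gamma$, we see that the data of \cite{WZ} generate solutions satisfying \eqref{est} for all physical viscosities. Only the persistence of high integrability needs large $\lambda$. We do not treat the rougher initial velocities allowed in \cite{HXY}.
\end{remark}

\begin{remark}
For small $\xi$, the data of Theorem~\ref{t2} have a global solution satisfying \eqref{est}, and its density is unbounded on every time interval $(0,T)$. The case $q=\infty$ gives a negative answer to the question in \cite{HXY}, for data with vacuum and solutions obeying the energy inequality. No uniqueness or symmetry of the weak solution is assumed.
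\end{remark}

\begin{remark}
Corollary~\ref{cor} gives the order of the threshold but not its exact value, which remains open. Theorem~\ref{t2} is proved only in the disk, and its data vanish on the boundary.
\end{remark}

\subsection{Strategy of the proof}

As in \cite{SWZ,HXY,WZ}, we split $\bu=\bv+\bw$ with $\bw=\cL^{-1}\nabla P$. The $L^{q_0}$ estimate requires a lower bound for $\int P^{p-1}\divv\bw$, where $p=1+q_0/\gamma$. Up to lower-order terms this is a local question, so it reduces to a half-space and the shape of $\Omega$ plays no role. There we need only a one-sided bound for $\int f^{p-1}\Pi f$ on nonnegative functions. For $p\le4$, the positivity of $\Pi$ on $L^2$ yields a constant below $1/\kappa$ for all physical viscosities. This is enough for Hoff's estimates.

The continuation criteria known to us, such as \cite{SWZ}, need an $L^\infty$ density bound, which these estimates do not give. We therefore approximate by a system in which compression is switched off at very high density.

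For Theorem~\ref{t2} we place thin vertical strips of fluid in vacuum, at geometrically decreasing distances from a boundary point. Through the harmonic part of the flux, each strip pushes all the smaller ones towards the wall. Their pressure rises and they push harder. Each strip contributes a compression factor $e^{c\kappa}$ before its own pressure can disperse it. Hence the density at distance $h$ from the wall reaches $h^{-c\kappa}$. Inertia is a perturbation, by the estimates behind Theorem~\ref{t1} with $q_0=3\gamma$.

The use of separated regions, each deformed by the flow of the larger ones, is borrowed from work on the incompressible Euler equations by C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}; see also \cite{KS,E}. Here the errors are not summable over the scales, and we select the amplitudes by a topological lemma. The relative energy method \cite{FJN} then transfers the growth to every weak solution.

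Section~\ref{s2} contains the flux estimates and the approximate system, and Section~\ref{s3} the \textit{a priori} bounds. The two theorems are proved in Sections~\ref{s4} and~\ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Auxiliary results and inequalities}

The inverse $\cL^{-1}$ is always taken with zero boundary values. Let
\[
\mathbb E_T:=L^6(0,T;W^{2,6}\cap H^1_0)\cap W^{1,6}(0,T;L^6).
\]
This space embeds in $C([0,T];W^{5/3,6})$, and compactly in $C([0,T];C^1(\overline\Omega))$. For part (i) below see \cite{ADN,Acq} and \cite[Section 2]{SWZ}; for part (ii) see \cite{Sol,DHP}.

\begin{lemma}\label{lame}
\textup{(i)} For $1<p<\infty$,
\begin{gather*}
\|\nabla\cL^{-1}\nabla f\|_p\le C\|f\|_p,\qquad\|\cL^{-1}\mathbf g\|_{W^{2,p}}\le C\|\mathbf g\|_p,\\
\|\nabla\cL^{-1}\nabla f\|_\infty\le C\big(1+\|f\|_\infty\log(e+\|\nabla f\|_6)\big).
\end{gather*}
\textup{(ii)} Let $m>0$ be continuous on $\overline\Omega\times[0,T]$, $\mathbf g\in L^6(\Omega\times(0,T))$ and $\bu_0\in W^{5/3,6}\cap H^1_0$. Then $m\bu_t-\cL\bu=\mathbf g$, $\bu(0)=\bu_0$ has a unique solution in $\mathbb E_T$. Its norm is at most $C(\|\mathbf g\|_{L^6}+\|\bu_0\|_{W^{5/3,6}})$, where $C$ depends on $m,T$ only through upper bounds for $m,1/m,T$ and the modulus of continuity of $m$.
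\end{lemma}

\begin{lemma}[Bogovski\u{\i} operator \cite{GHH}]\label{bog}
There is a linear operator $\mathcal B$ on functions of zero mean such that $\divv\mathcal Bf=f$, $\mathcal Bf|_{\partial\Omega}=0$ and, for $1<p<\infty$,
\[
\|\mathcal Bf\|_{W^{1,p}}\le C\|f\|_p,\qquad\|\mathcal Bf\|_{p'}\le C\|f\|_{(W^{1,p})^*}.
\]
\end{lemma}

\begin{lemma}[Renormalization \cite{DL,L}]\label{ren}
Let $\bu\in L^2(0,T;H^1_0)$, $z\in L^\infty(0,T;L^2)$ and $h\in L^1(0,T;L^2)$, extended by zero, satisfy $z_t+\divv(z\bu)=h$ in $\R^N\times(0,T)$. Then $z\in C([0,T];L^1)$, and
\[
\ddt\int\Psi(z)=\int\big(\Psi(z)-z\Psi'(z)\big)\divv\bu+\int\Psi'(z)h
\]
for every $\Psi\in C^1$ with bounded derivative. If $h=0$ and $z\ge0$, one may also take $\Psi(z)=z\log z$.
\end{lemma}

\begin{lemma}[Knaster--Kuratowski--Mazurkiewicz \cite{KKM}]\label{kkm}
If closed sets $F_1,\dots,F_n$ cover the simplex $\{A\in[0,\infty)^n:\sum A_k=1\}$, and each $F_k$ is disjoint from the face $\{A_k=0\}$, then $\bigcap_kF_k\ne\emptyset$.
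\end{lemma}

\subsection{The harmonic part of the effective viscous flux}

Let $\mathcal P_h$ be the Poisson kernel of $\R^N_+$ at height $h$. Define $\Pi$ by the symmetric kernel $-2\partial_h\mathcal P_h(x'-y')$ at $h=x_N+y_N$. With $r=|x'-y'|$,
\[
\Pi(x,y)=\frac{2(h^2-r^2)}{\pi(h^2+r^2)^2}\quad(N=2),\qquad\Pi(x,y)=\frac{2h^2-r^2}{\pi(h^2+r^2)^{5/2}}\quad(N=3).
\]
After a Fourier transform in $x'$ the kernel becomes $2|k|e^{-|k|(x_N+y_N)}$, so $\Pi$ is an orthogonal projection in $L^2(\R^N_+)$. The reflection formula for the Dirichlet Laplacian gives
\begin{equation}\label{refl}
\divv\Delta_D^{-1}\nabla=I-\tfrac12\Pi .
\end{equation}
In particular $\Pi$ is bounded on $L^p$ for $1<p<\infty$. Compare the half-space representations in \cite{P14,WZ1}. Direct integration of the positive part gives
\begin{equation}\label{pos}
\int_{\R^{N-1}}\Pi(x,y)_+\dd y'=\frac{\varpi_N}{\pi(x_N+y_N)} .
\end{equation}

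\begin{lemma}\label{half}
For $3\le p<\infty$ and $0\le f\in L^p(\R^N_+)$,
\[
\int_{\R^N_+}f^{p-1}\,\Pi f\dd x\le\frac{\varpi_N}{\sin(\pi/p)}\|f\|_p^p .
\]
If $p\le4$, the constant can be replaced by $1.99$ for $N=2$ and by $2.16$ for $N=3$.
\end{lemma}

\begin{proof}
By density we may take $f\in C_c(\R^N_+)$. Replace the kernel by its positive part. Young's inequality in $x'$, \eqref{pos}, and Hilbert's inequality in $x_N$, whose constant is $\pi/\sin(\pi/p)$, give the first claim.

Let $p\le4$. Put $g=f^{p/2}$, $b=1-2/p\le1/2$ and $t=\log(g(x)/g(y))$ where $g(x)g(y)>0$. By symmetry,
\[
\int f^{p-1}\Pi f=\iint\Pi(x,y)g(x)g(y)\cosh(bt)\dd x\dd y .
\]
Define $t_1>3$ by $\cosh(t_1/2)=5/2$, put $\omega=\pi/t_1$, and let
\[
R_b(t):=\cosh(bt)-1-\tfrac7{10}b^2(1-\cos\omega t).
\]
Since $0\le\Pi\le I$ on $L^2$, we have $(\Pi g,g)\le\|g\|_2^2$ and
$\iint\Pi(x,y)g(x)g(y)\cos\omega t=(\Pi g^{1+i\omega},g^{1+i\omega})\ge0$.
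Also $R_b\ge0$ because $\omega^2<10/7$, and the power series of $\cosh$ gives $R_b\le4b^2R_{1/2}\le R_{1/2}=:R$. Hence
\begin{equation}\label{h1}
\int f^{p-1}\Pi f\le\frac{47}{40}\|g\|_2^2+\iint\Pi(x,y)_+\,g(x)g(y)R(t)\dd x\dd y .
\end{equation}

We next construct affine functions $L_\tau$, $\tau\in\R$, such that
\begin{equation}\label{h2}
R(t)\le L_\tau(\tanh t)\cosh t\quad\text{for all }t,\qquad L_{-\tau}(z)=L_\tau(-z).
\end{equation}
With $c=\cosh(t/2)$,
\[
\frac1{10}\cosh t-R(t)=\frac15\Big(c-\frac52\Big)^2-\frac7{20}\cos^2\frac{\pi t}{2t_1}.
\]
This is nonnegative. Indeed $|c-\frac52|\ge\frac32|1-t^2/t_1^2|$, because $(c-1)/t^2$ increases with $|t|$, and $|\cos(\pi y/2)|\le|1-y^2|$ for all real $y$. So we take $L_\tau\equiv1/10$ for $|\tau|\le4$.

For $|\tau|>4$ we use $R\le c-1$. Define the even function $\mathfrak h$ on $(-1,1)$ by $\mathfrak h(\tanh t)=(c-1)/\cosh t$. Then $\mathfrak h''(\tanh t)=(1-\frac34c)\cosh^3t$, so $\mathfrak h$ is concave where $c\ge4/3$. Its maximum is attained at $c=1+2^{-1/2}\in(4/3,\cosh2)$. Its tangent at $\tanh\tau$ therefore lies above the whole graph, and we take this tangent as $L_\tau$.

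By \eqref{h2}, $L_\tau(\pm1)\ge0$ and $g(x)g(y)R(t)\le\frac12L_\tau(1)g(x)^2+\frac12L_\tau(-1)g(y)^2$. Choose $\tau=\frac12\log(y_N/x_N)$, so that $\mathrm dy_N/(x_N+y_N)=(1+\tanh\tau)\dd\tau$. By symmetry and \eqref{pos}, the last term of \eqref{h1} is at most $\frac{\varpi_N}\pi\|g\|_2^2$ times
\begin{align*}
\int_\R L_\tau(1)(1+\tanh\tau)\dd\tau=\int_\R L_\tau(\tanh\tau)\dd\tau
&=\frac45+2\int_4^\infty\frac{\cosh(\tau/2)-1}{\cosh\tau}\dd\tau\\
&\le\frac45+4e^{-2}-4e^{-4}+\frac43e^{-6}<1.272 .
\end{align*}
Finally, $1.175+1.272\,\varpi_N/\pi$ is less than $1.99$ for $N=2$ and less than $2.16$ for $N=3$.
\end{proof}

\begin{lemma}[Coercivity in a general domain]\label{coer}
Let $\cA=\divv\cL^{-1}\nabla$ in $\Omega$. Let $p\ge3$, and suppose that $p\le4$ or $\varpi_N\kappa<\sin(\pi/p)$. Then there are $c,C>0$ such that
\[
\int f^{p-1}\cA f\ge c\|f\|_p^p-C\|f\|_1^p\qquad\text{for all }0\le f\in L^p .
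\]
\end{lemma}

\begin{proof}
By Lemma~\ref{half} and the bounds on $\kappa$, there is $c_1>0$ such that
\begin{equation}\label{c1}
\int_{\R^N_+}f^{p-1}(f-\kappa\Pi f)\dd x\ge c_1\|f\|_p^p\qquad(f\ge0).
\end{equation}
Define $r>1$ by $1/r=1/p+1/N$. Suppose that $\tilde\bw\in W^{1,p}_0(\R^N_+)$ solves $\cL\tilde\bw=\nabla\tilde f+\divv\mathbb F+\mathbf g$, all functions having bounded support. By \eqref{refl} and the Calder\'on--Zygmund and Hardy--Littlewood--Sobolev inequalities,
\[
\mu\divv\tilde\bw=(I-\tfrac12\Pi)\big(\tilde f-(\mu+\lambda)\divv\tilde\bw\big)
\]
up to an error of $L^p$ norm at most $C(\|\mathbb F\|_p+\|\mathbf g\|_r)$. Solving separately on the range and the kernel of $\Pi$, we get
\begin{equation}\label{c2}
\|\nu\divv\tilde\bw-(\tilde f-\kappa\Pi\tilde f)\|_p\le C(\|\mathbb F\|_p+\|\mathbf g\|_r).
\end{equation}

Now let $\bw=\cL^{-1}\nabla f$ in $\Omega$ and fix $\epsilon>0$. Choose finitely many $C^2$ functions $\chi_j\ge0$ with $\sum\chi_j^p=1$ on $\overline\Omega$ and with small supports. We require that, after a rigid motion, $\Omega$ agrees with $\{x_N>\varphi_j(x')\}$ near the support of $\chi_j$, where $|\nabla\varphi_j|\le\epsilon$. For interior supports take $\varphi_j$ constant. The map $x\mapsto(x',x_N-\varphi_j(x'))$ preserves volume and divergence form. In the new variables, $\tilde\bw=\chi_j\bw$ and $\tilde f=\chi_jf$ solve the above system with
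\[
|\mathbb F|+|\divv\tilde\bw-\chi_j\cA f|\le C\epsilon\chi_j(|\nabla\bw|+f)+C_\epsilon|\bw|,\qquad|\mathbf g|\le C_\epsilon(|\nabla\bw|+f).
\]
Lemma~\ref{lame} gives $\|\nabla\bw\|_p\le C\|f\|_p$ and $\|\bw\|_p+\|\nabla\bw\|_r\le C\|f\|_r$. Test \eqref{c2} with $\tilde f^{p-1}$, use \eqref{c1}, and sum over $j$. Since $\sum\chi_j^p=1$,
\[
\nu\int f^{p-1}\cA f\ge(c_1-C\epsilon)\|f\|_p^p-C_\epsilon\|f\|_p^{p-1}\|f\|_r ,
\]
with $C$ independent of $\epsilon$. Take $\epsilon$ small and interpolate $L^r$ between $L^1$ and $L^p$.
\end{proof}

In the disk we shall need the whole field $\bw$. We identify vectors with complex numbers. For $f$ of zero mean, formula \eqref{div} below is the Bergman representation of \cite[Lemma 2.5]{WZ}.

\begin{lemma}\label{disk}
Let $\Omega$ be the unit disk and let $f\in W^{1,6}$ have compact support. Then $\bw=\cL^{-1}\nabla f$ is given by $\nu\bw(z)=\int\mathcal K(z,\zeta)f(\zeta)\dd\zeta$, where $\mathrm d\zeta$ is area measure and
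\[
2\pi\mathcal K(z,\zeta)=\frac1{\bar z-\bar\zeta}-\frac z{1-z\bar\zeta}-(1-2\kappa)(1-|z|^2)\frac{\zeta(2-\bar z\zeta)}{(1-\bar z\zeta)^2}.
\]
Moreover,
\begin{equation}\label{div}
\nu\divv\bw(z)=f(z)-\frac1\pi\int\Big(2\kappa\operatorname{Re}\frac1{(1-z\bar\zeta)^2}+1-2\kappa\Big)f(\zeta)\dd\zeta,
\end{equation}
and, with an absolute constant $C$,
\begin{equation}\label{ker}
|\nabla_z^j\mathcal K|\le\frac C{|z-\zeta|^{1+j}}\quad(j=0,1,2),\qquad\Big|2\pi\mathcal K-\frac1{\bar z-\bar\zeta}\Big|\le\frac C{1-|\zeta|}.
\end{equation}
\end{lemma}

\begin{proof}
The kernel vanishes for $|z|=1$. With $B=(1-z\bar\zeta)^{-2}$ we have $2\pi\partial_z\mathcal K=\pi\delta_\zeta-B+(1-2\kappa)(\bar B-1)$. Since $2\partial_z\bw=\divv\bw+i\curl\bw$ and $\mu(1-\kappa)=\nu\kappa$, the field defined by $\mathcal K$ satisfies
\[
\nu\divv\bw+i\mu\curl\bw=f-\frac1\pi\int(2\kappa B+1-2\kappa)f\dd\zeta .
\]
This gives \eqref{div}. The integral is holomorphic in $z$, so applying $2\partial_{\bar z}$ gives $\cL\bw=\nabla f$. The bounds follow from $|1-z\bar\zeta|\ge\max\{|z-\zeta|,1-|z|,1-|\zeta|\}$.
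\end{proof}

\subsection{The approximate system}

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $0<\delta<\min\{1,1/\bar\rho\}$ put $\varrho=\rho+\delta$, and consider
\begin{equation}\label{app}
\begin{cases}
\rho_t+\divv(\rho\bu)=-S,\qquad S:=\rho\chi(\delta\rho)(\divv\bu)_-,\\
\varrho\dot\bu+\nabla P=\cL\bu+\iota\rho\nabla\phi,\\
\Delta\phi=\rho-\langle\rho\rangle,
\end{cases}
\end{equation}
with the boundary conditions in \eqref{ibc} and data
\begin{equation}\label{reg}
\rho_0\in W^{1,6},\qquad0\le\rho_0\le1/\delta,\qquad\bu_0\in W^{2,6}\cap H^1_0 .
\end{equation}
Then $|\dot\rho|\le\rho|\divv\bu|$, and $\dot\rho\le0$ where $\rho\ge2/\delta$. Hence $0\le\rho\le2/\delta$, and vacuum is transported. We always write
\begin{equation}\label{split}
\bu=\bv+\bw,\qquad\bv=\cL^{-1}(\varrho\dot\bu-\iota\rho\nabla\phi),\qquad\bw=\cL^{-1}\nabla P .
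\end{equation}

\begin{lemma}\label{loc}
Problem \eqref{app}, \eqref{reg} has a unique maximal solution with $\rho\in L^\infty(0,T;W^{1,6})$ and $\bu\in\mathbb E_T$ for all $T<T^*$. It satisfies $\dot\bu\in C([0,T];L^2)\cap L^2(0,T;H^1_0)$. Moreover:
\begin{itemize}
\item[\textup{(i)}] Within a family bounded in these norms, $(\rho,\bu)\in C([0,T];C^0\times C^1)$ depends continuously on the data in $L^2$.
\item[\textup{(ii)}] If $T$, $\|\nabla\rho_0\|_6$, $\sup_{t\le T}\|\rho\|_\infty$ and $\int_0^T\|\nabla\dot\bu\|_2^2\dd t$ are at most $K$, then
$\sup_{t\le T}\|\nabla\rho\|_6+\|\bu\|_{L^2(0,T;W^{2,6})}\le C(K)$, uniformly in $\delta$.
\item[\textup{(iii)}] If $T^*<\infty$, then $\dot\bu\notin L^\infty(0,T^*;L^2)\cap L^2(0,T^*;H^1_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a given velocity in $\mathbb E_T$, the first equation is solved along characteristics. Its right side is locally Lipschitz in $(\rho,\divv\bu)$, and
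\begin{equation}\label{grad}
\ddt\|\nabla\rho\|_6\le C\|\nabla\bu\|_\infty\|\nabla\rho\|_6+C\|\rho\|_\infty\|\nabla^2\bu\|_6
\end{equation}
with $C$ independent of $\delta$. Take $\tilde\bu\in\mathbb E_T$ with $\tilde\bu(0)=\bu_0$ and norm at most $R$. Compute $\rho$ and $\phi$ from $\tilde\bu$, and solve
\[
(\rho_0+\delta)\bu_t-\cL\bu=(\rho_0-\rho)\tilde\bu_t-\varrho\,\tilde\bu\cdot\nabla\tilde\bu-\nabla P+\iota\rho\nabla\phi,\qquad\bu(0)=\bu_0 .
\]
As $T\to0$, $\sup|\rho-\rho_0|$ and the $L^6$ norm of the right side tend to zero, uniformly in $\tilde\bu$. By Lemma~\ref{lame}(ii), for large $R$ and small $T$ the map $\tilde\bu\mapsto\bu$ preserves this convex set. In the topology of $C([0,T];C^1)$ the set is compact and the map is continuous. Schauder's theorem gives a solution. This step uses only $\rho_0\in W^{1,6}$, $0\le\rho_0\le2/\delta$ and $\bu_0\in W^{5/3,6}\cap H^1_0$.

For two solutions, test the differences of the equations with $\rho_1-\rho_2$ and $\bu_1-\bu_2$. The quantity $y=\|\rho_1-\rho_2\|_2^2+\|\sqrt{\varrho_1}(\bu_1-\bu_2)\|_2^2$ satisfies $y'\le C(1+\|\dot\bu_2\|_3^2)y$, with $C$ depending on $\delta$ and the norms of the solutions. This gives uniqueness and, by compactness, (i).

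Next, $\varrho\bu_t-\cL\bu=\mathbf g$ with $\varrho_t\in L^\infty_tL^6$, $\mathbf g_t\in L^2_tH^{-1}$ and $\mathbf g(0)+\cL\bu_0\in L^2$. The energy estimate for the time derivative of this linear equation gives $\bu_t\in C_tL^2\cap L^2_tH^1_0$. The same then holds for $\dot\bu$.

Under the assumptions of (ii), $\bv$ is bounded in $L^2_tW^{2,6}$. Also $\|\nabla^2\bw\|_6\le C\|\nabla\rho\|_6$ and $\|\nabla\bw\|_\infty\le C\log(e+\|\nabla\rho\|_6)$. As in \cite{SWZ}, \eqref{grad} becomes a linear differential inequality for $\log(e+\|\nabla\rho\|_6)$, which proves (ii).

If (iii) failed, then (ii) would bound $\rho$ in $L^\infty_tW^{1,6}$ up to $T^*$. Hence $\bu\in L^\infty_tH^2$ and $\rho_t,\mathbf g\in L^\infty_tL^6$. So $\varrho$ would be uniformly continuous, and Lemma~\ref{lame}(ii) would give $\bu\in\mathbb E_{T^*}$. The solution could then be continued.
\end{proof}

\section{\textit{A priori} estimates}\label{s3}

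Fix the parameters of Theorem~\ref{t1}, and note that $\ell>2$. In this section $E_0>0$ and $M\ge1$ are numbers satisfying \eqref{small}, and $T_0>0$ is a fixed time. We consider a solution of \eqref{app} on $[0,T]$, $T\le T_0$, and define $Q:=P-P(\bar\rho)$ and
\begin{gather*}
E(t):=\int\Big(\frac12\varrho|\bu|^2+G(\rho|\bar\rho)+\frac\iota2|\nabla\phi|^2\Big),\qquad Y:=\|\nabla\bu\|_2^2+\|Q\|_2^2,\\
X:=\|\sqrt\varrho\,\dot\bu\|_2^2+\|Q\|_3^3+Y,\qquad D:=\|\nabla\dot\bu\|_2^2 .
\end{gather*}
The data are assumed to satisfy \eqref{data}, \eqref{reg} and $E(0)\le2E_0$. The constants $c,C$ depend only on the parameters listed in Theorem~\ref{t1}. By $o(1)$ we mean a quantity that tends to zero with $\delta$, uniformly in $t$ and in the data, when $M$ and $T_0$ are fixed.

\subsection{Bootstrap framework}

\begin{proposition}\label{boot}
There are $\widehat C,\varepsilon>0$ depending only on the parameters, and $\delta_0>0$ depending also on $E_0,M,T_0$, such that for $\delta\le\delta_0$ the bounds
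\begin{equation}\label{B}
\sup_{t\le T}\|\rho\|_{q_0}\le2\widehat\rho,\qquad\sup_{t\le T}Y\le3\widehat CM^2
\end{equation}
imply $\sup_{t\le T}\|\rho\|_{q_0}\le\frac74\widehat\rho$ and $\sup_{t\le T}Y\le2\widehat CM^2$.
\end{proposition}

We assume \eqref{B} in the lemmas below, and decrease $\varepsilon$ and $\delta_0$ when necessary. The constants $c,C$ will not depend on $\widehat C$.

Put $s=4q_0/(q_0+2)$ and $s^*=4q_0/(q_0-2)$. Then $s>N$, $H^1$ embeds in $L^r$ for some $r>s^*$, and
\[
\frac1{q_0}+\frac1{s^*}=\frac1s,\qquad\frac1s+\frac1{s^*}=\frac12 .
\]
The function $e_\delta:=\delta+\rho\mathbf 1_{\{\rho>1/\delta\}}\le\varrho$ is $o(1)$ in $L^q$ for every $q<q_0$. So for $f,g\in H^1$,
\begin{equation}\label{hol}
\|\varrho f\|_s\le C\|f\|_{H^1},\quad\|\varrho fg\|_2\le C\|f\|_{H^1}\|g\|_{H^1},\quad\|e_\delta fg\|_2\le o(1)\|f\|_{H^1}\|g\|_{H^1}.
\end{equation}
We have $\varrho_t+\divv(\varrho\bu)=\widetilde S:=\delta\divv\bu-S$ and $S+|\widetilde S|\le Ce_\delta|\nabla\bu|$. In particular $\bar\rho-o(1)\le\langle\rho\rangle\le\bar\rho$. Since $|\rho^\gamma-r^\gamma|\ge r^{\gamma-1}|\rho-r|$ and $q_0\ge2\gamma$, we also have
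\begin{equation}\label{el}
|\rho-\bar\rho|\le C|Q|,\qquad\|\phi\|_{H^2}\le C\|Q\|_2\le C,\qquad c\|Q\|_{4/3}^2\le E\le CY .
\end{equation}
For the lower bound on $E$, use $Q^2\le CG$ on $\{\rho\le2\bar\rho\}$. On the complement use $|Q|\le CG$ and $\|f\|_{4/3}^2\le\|f\|_1\|f\|_2$.

\subsection{Energy estimates and bootstrap improvement}

The first lemma uses the Bogovski\u{\i} argument for exponential decay (see, e.g., \cite{CL}), with the test function of \cite{WZ}.

\begin{lemma}\label{l1}
There is $\alpha>0$ such that
\begin{equation}\label{A0}
\sup_{t\le T}e^{\alpha t}E+\int_0^Te^{\alpha t}Y\dd t\le CE_0 .
\end{equation}
\end{lemma}

\begin{proof}
Test the momentum equation with $\bu$. Since $G(\cdot|\bar\rho)$ is increasing where $S\ne0$,
\begin{equation}\label{en}
E'+\fa(\bu,\bu)\le\frac12\int\widetilde S|\bu|^2+\iota\int S\phi=o(1).
\end{equation}
Thus $E\le3E_0$.

Let $f=Q-\langle Q\rangle+C_*(\rho-\langle\rho\rangle)$ and $\bb=\mathcal Bf$, with $C_*>0$ to be fixed. Monotonicity of $P$ gives $\int Qf\ge\|Q-\langle Q\rangle\|_2^2$. Testing with $\bb$, we find
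\[
\int Qf=\ddt\int\varrho\bu\cdot\bb-\int\big(\varrho\bu\cdot\bb_t+\varrho\bu\otimes\bu:\nabla\bb+\widetilde S\bu\cdot\bb\big)+\fa(\bu,\bb)-\iota\int\rho\nabla\phi\cdot\bb .
\]
Here $\|\bb\|_{H^1}\le C\|Q\|_2\le C$. Moreover $f_t=-\divv((P+C_*\rho)\bu)+h-\langle h\rangle$ with $|h|\le C(P+\rho)|\nabla\bu|$. Since $W^{1,s}\subset L^\infty$, Lemma~\ref{bog} gives
\[
\|\bb_t\|_{s'}\le C\|P+\rho\|_2\big(\|\bu\|_{s^*}+\|\nabla\bu\|_2\big)\le C\|\nabla\bu\|_2 .
\]
By \eqref{hol}, the integral with three terms is at most $C\|\nabla\bu\|_2^2$ in absolute value. For the Poisson term,
\begin{align*}
-\int\rho\nabla\phi\cdot\bb&=\bar\rho\int\phi(Q-\langle Q\rangle)-C_*\bar\rho\|\nabla\phi\|_2^2-\int(\rho-\bar\rho)\nabla\phi\cdot\bb\\
&\le\tfrac12\|Q-\langle Q\rangle\|_2^2+C\|Q\|_{3/2}\|Q\|_2^2
\end{align*}
if $C_*=C_*(\bar\rho,\Omega)$ is large. By \eqref{el}, $\|Q\|_{3/2}\le CE_0^{1/3}$.

To control $\langle Q\rangle$, define $r$ by $P(r)=\langle P\rangle$. Then $\langle\rho\rangle\le r\le C$, so $|\langle\rho\rangle-r|\le C\|P-P(r)\|_1$. Hence $|\langle Q\rangle|\le C|r-\bar\rho|\le C\|Q-\langle Q\rangle\|_2+o(1)$. For small $\varepsilon$ we conclude that
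\[
c\|Q\|_2^2\le\ddt\int\varrho\bu\cdot\bb+C\|\nabla\bu\|_2^2+o(1).
\]
Finally $W^{1,4/3}\subset L^{2q_0/(q_0-1)}$, so $|\int\varrho\bu\cdot\bb|\le CE^{1/2}\|Q\|_{4/3}\le CE$. Adding a small multiple of the last inequality to \eqref{en} gives $\widetilde E'+cY\le o(1)$ for some $\widetilde E\asymp E$. Since $E\le CY$, \eqref{A0} follows for small $\alpha$ and $\delta_0$.
\end{proof}

\begin{lemma}\label{l2}
Let $q\in\{2\gamma,3\gamma,q_0\}$, $p=1+q/\gamma$ and $G_q:=\rho^q-\bar\rho^q-q\bar\rho^{q-1}(\rho-\bar\rho)$. Then
\begin{equation}\label{den}
\ddt\int G_q+c\|Q\|_p^p\le CY+C\int|Q|^{p-1}|\nabla\bv| .
\end{equation}
\end{lemma}

\begin{proof}
The term with $S$ again has a good sign, so $\ddt\int G_q\le-(q-1)\int(\rho^q-\bar\rho^q)\divv\bu$. Since $p\ge3$ and $Q_-$ is bounded,
\[
a^{p-1}(\rho^q-\bar\rho^q)=Q_+^{p-1}+O(|Q|+|Q|^{p-2}),\qquad\|Q_-\|_p^p+\|Q_+\|_1^p\le CY .
\]
Write $\divv\bu=\divv\bv+\cA Q_+-\cA Q_-$. By \eqref{V}, Lemma~\ref{coer} applies to all three values of $p$. With Young's inequality it gives $\int Q_+^{p-1}\cA Q\ge c\|Q\|_p^p-CY$. The error $\int(|Q|+|Q|^{p-2})|\cA Q|$ is at most $CY+C\|Q\|_{p-1}^{p-1}$, and is absorbed by interpolation between $L^2$ and $L^p$. The terms with $\bv$ are bounded by the right side of \eqref{den}, because $\|\nabla\bv\|_2^2\le CY$.
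\end{proof}

We now combine \eqref{den} with Hoff's two estimates \cite{H95}.

\begin{lemma}\label{l3}
We have
\begin{align}
\sup_{t\le T}(Y+\sigma X)+\int_0^T(X+\sigma D)\dd t&\le CM^2,\label{A1}\\
\sup_{t\le T}e^{\alpha t}\sigma(Y+\sigma X)+\int_0^Te^{\alpha t}\sigma(X+\sigma D)\dd t&\le CE_0,\label{A2}\\
\sup_{t\le T}X+\int_0^TD\dd t&\le C(X(0)+1).\label{A3}
\end{align}
\end{lemma}

\begin{proof}
Since $\frac1{2\ell}=\frac{q_0+1}{2q_0}-\frac1N$, Lemma~\ref{lame} and \eqref{hol} give
\begin{equation}\label{vv}
\|\nabla\bv\|_{2\ell}\le C\|\bv\|_{W^{2,2q_0/(q_0+1)}}\le CX^{1/2},\qquad\|\bv\|_{W^{2,s}}\le C(D+Y)^{1/2}.
\end{equation}
Put $\ell'=\ell/(\ell-1)<2$ and $\beta=1/(\ell-2)$. Interpolation with $L^2$ yields
\begin{equation}\label{v34}
\|\nabla\bv\|_3^3\le CY^{(3-\ell')/2}X^{\ell'/2},\qquad\|\nabla\bv\|_4^4\le CY^{2-\ell'}X^{\ell'}.
\end{equation}

\textbf{Step 1. Estimates for $Y$.} Test the momentum equation with $\dot\bu$, which vanishes on $\partial\Omega$. Use $\partial_i\dot u^j=(\partial_iu^j)^{\textstyle\cdot}+\partial_iu^k\partial_ku^j$, $|\dot Q|\le\gamma P|\divv\bu|$ and $\int\rho|\nabla\phi|^2\le CY$. This gives
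\begin{align*}
\ddt\Big(\frac12\fa(\bu,\bu)-\int Q\divv\bu\Big)+\frac12\|\sqrt\varrho\,\dot\bu\|_2^2
&\le CY+C\int\big(|\nabla\bu|^3+|Q||\nabla\bu|^2\big)\\
&\le C\big(Y+\|Q\|_3^3+\|\nabla\bv\|_3^3\big).
\end{align*}
Add a large multiple of \eqref{den} with $q=2\gamma$, and note that $G_{2\gamma}\asymp Q^2$. By \eqref{v34} and Young's inequality, some $\widetilde Y\asymp Y$ satisfies
\begin{equation}\label{Y}
\widetilde Y'+cX\le CY+CY^{1+\beta}\widetilde Y .
\end{equation}
By \eqref{B}, \eqref{A0} and \eqref{small}, $\int_0^TY^{1+\beta}\dd t\le C(3\widehat CM^2)^\beta E_0\le1$ if $\varepsilon$ is small in terms of $\widehat C$. Gronwall's inequality with the weights $1$ and $\sigma e^{\alpha t}$ gives
\begin{equation}\label{Y2}
\sup Y+\int_0^TX\dd t\le CM^2,\qquad\sup\sigma e^{\alpha t}Y+\int_0^T\sigma e^{\alpha t}X\dd t\le CE_0 .
\end{equation}

\textbf{Step 2. Estimates for $X$.} The momentum equation reads $\varrho\dot u^j=\partial_i\mathbb T^{ij}+\iota\rho\partial_j\phi$, where $\mathbb T^{ij}=\mu\partial_iu^j+((\mu+\lambda)\divv\bu-Q)\delta_{ij}$. Applying $\partial_t+\divv(\bu\,\cdot)$ gives
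\[
(\varrho\dot u^j)_t+\divv(\varrho\bu\dot u^j)=\partial_i\big(\dot{\mathbb T}^{ij}+\mathbb T^{ij}\divv\bu-\partial_ku^i\,\mathbb T^{kj}\big)+\iota\big(\rho\partial_j\phi_t+\rho\bu\cdot\nabla\partial_j\phi-S\partial_j\phi\big).
\]
By Lemma~\ref{loc} this holds in $L^2_tH^{-1}$, and we may test it with $\dot\bu$. The left side gives $\frac12\ddt\|\sqrt\varrho\,\dot\bu\|_2^2+\frac12\int\widetilde S|\dot\bu|^2$, and the last integral is $o(1)D$ by \eqref{hol}. The stress terms give at most
\[
-\mu D+C\int|\nabla\dot\bu||\nabla\bu|(1+|Q|+|\nabla\bu|).
\]
From $\Delta\phi_t=-\divv(\rho\bu)-S+\langle S\rangle$ and \eqref{hol} we get $\|\nabla\phi_t\|_2\le C\|\nabla\bu\|_2$. So the Poisson terms give at most $C(YD)^{1/2}$. Therefore
\[
\ddt\|\sqrt\varrho\,\dot\bu\|_2^2+\mu D\le C\big(Y+\|Q\|_4^4+\|\nabla\bv\|_4^4\big).
\]
Add \eqref{Y} and a large multiple of \eqref{den} with $q=3\gamma$, and note that $G_{3\gamma}\asymp Q^2+|Q|^3$. By \eqref{v34}, some $\widetilde X\asymp X$ satisfies
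\[
\widetilde X'+cD\le CY+h\widetilde X,\qquad h:=C\big(Y^{1+\beta}+Y^{2-\ell'}X^{\ell'-1}\big).
\]
H\"older's inequality gives $\int_0^Th\dd t\le C+C(E_0M^{2\beta})^{2-\ell'}\le C$. Apply Gronwall's inequality with the weights $\sigma$, $\sigma^2e^{\alpha t}$ and $1$. Together with \eqref{A0} and \eqref{Y2}, this proves \eqref{A1}--\eqref{A3}.
\end{proof}

\begin{lemma}\label{l4}
Let $\theta=2/\ell<1$. For $0<t_0\le\min\{1,T\}$,
\begin{equation}\label{lip}
\int_0^{t_0}\|\nabla\bv\|_\infty\dd t\le CMt_0^{(1-\theta)/2},\qquad\int_0^T\|\nabla\bv\|_\infty\dd t\le C\varepsilon^{(1-\theta)/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\frac{1-\theta}{2\ell}=\theta(\frac1N-\frac1s)$. The Gagliardo--Nirenberg inequality and \eqref{vv} give
\[
\|\nabla\bv\|_\infty\le CX^{(1-\theta)/2}(X+D)^{\theta/2}\le C\sigma^{-\theta/2}(X+\sigma D)^{1/2}.
\]
The first bound follows from \eqref{A1} by the Cauchy--Schwarz inequality. In the same way \eqref{A2} bounds the integral over $t\ge t_0$ by $CE_0^{1/2}t_0^{-\theta/2}$. Splitting at time $E_0/M^2$, we get the total $CM^\theta E_0^{(1-\theta)/2}$. Since $2\theta/(1-\theta)=4/(\ell-2)$, \eqref{small} gives the second bound.
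\end{proof}

\begin{proof}[Proof of Proposition~\ref{boot}]
Choose $\widehat C$ larger than the constant in \eqref{A1} and such that $Y(0)\le\widehat CM^2$. Since $\langle\rho\rangle\le\bar\rho=\langle\rho_0\rangle$, inequality \eqref{den} with $q=q_0$ gives
\[
\|\rho(t)\|_{q_0}^{q_0}\le\|\rho_0\|_{q_0}^{q_0}+C\int_0^T(Y+\|\nabla\bv\|_\infty)\dd t\le\widehat\rho^{\,q_0}+C\varepsilon^{(1-\theta)/2}.
\]
It remains to take $\varepsilon$ small.
\end{proof}

Continuity in time, \eqref{A3} and Lemma~\ref{loc}(iii) now give the following.

\begin{corollary}\label{glob}
For $\delta\le\delta_0$, the solution of \eqref{app} exists on $[0,T_0]$ and satisfies all the estimates of this section there.
\end{corollary}

\section{Proof of Theorem \ref{t1}}\label{s4}

If $E_0=0$, the constant state is the solution. Otherwise regularize $\rho_0$ by the Neumann heat semigroup and $\bu_0$ by the Dirichlet heat semigroup, for a time that tends to zero slowly enough as $\delta\to0$. The new data satisfy \eqref{data} and \eqref{reg}. They converge in $L^{q_0}\times H^1_0$, so $E(0)\to E_0$. For each $T_0$, Corollary~\ref{glob} gives solutions $(\rho^\delta,\bu^\delta,\phi^\delta)$ on $[0,T_0]$ for all small $\delta$. We pass to a diagonal subsequence.

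The velocities are bounded in $L^\infty_tH^1_0$. Away from $t=0$, $\bu^\delta_t=\dot\bu^\delta-\bu^\delta\cdot\nabla\bu^\delta$ is bounded in $L^2_tL^{3/2}$. So $\bu^\delta\to\bu$ weakly in $L^2_tH^1_0$ and strongly in $L^2_tL^{s^*}$. By \eqref{hol}, $S^\delta$ and $\widetilde S^\delta\bu^\delta$ tend to zero in $L^\infty_tL^1$. Hence $\rho^\delta\to\rho$ in $C([0,T_0];L^{q_0}_{\rm weak})$, and $(\rho,\bu)$ solves the continuity equation.

Strong convergence of the density follows by Lions' argument \cite{L}. The flux
\[
F^\delta=\nu\divv\bv^\delta+(\nu\divv\bw^\delta-P^\delta)
\]
is bounded in $L^2_tW^{1,4/3}_{\rm loc}$. For the first term this follows from \eqref{vv} and \eqref{A1}. The second is harmonic and bounded in $L^\infty_tL^2$. Since $W^{1,4/3}$ embeds compactly in $L^2$, we have $\rho^\delta\to\rho$ in $C_t(W^{1,4/3})^*$. Thus $\rho^\delta F^\delta$ converges in distributions to the product of the weak limits. Denote weak limits by bars; all the products below are bounded in some $L^r$ with $r>1$. We get
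\[
\nu\big(\overline{\rho\divv\bu}-\rho\divv\bu\big)=\overline{\rho P}-\rho\overline P\ge0,
\]
by monotonicity of $P$. With Lemma~\ref{ren} and $S^\delta\ge0$, this gives for every $t$
\[
\limsup_{\delta\to0}\int(\rho^\delta\log\rho^\delta)(t)\le\int\rho_0\log\rho_0-\int_0^t\!\!\int\overline{\rho\divv\bu}\dd t'\le\int(\rho\log\rho)(t).
\]
By strict convexity, $\rho^\delta(t)\to\rho(t)$ in $L^1$, and hence in $L^q$ for $q<q_0$.

We can now pass to the limit in the Poisson equation, in the conservative form of the momentum equation, and in \eqref{en}. So the limit is a weak solution, and $\rho\in C_tL^q$ by Lemma~\ref{ren}. Away from $t=0$, $\dot\bu^\delta$ converges weakly to $\bu_t+\bu\cdot\nabla\bu$, and $\sqrt{\varrho^\delta}\,\dot\bu^\delta$ converges weakly to $\sqrt\rho\,\dot\bu$. The remaining bounds follow from \eqref{B}, \eqref{A0} and \eqref{A2} by lower semicontinuity. \qed

\section{Proof of Theorem \ref{t2}}\label{s5}

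From now on $\Omega$ is the unit disk, $x_*=(0,-1)$, and all initial velocities are zero.

\subsection{Stability among weak solutions}

\begin{lemma}\label{stab}
Let $(r,\bU,\Phi)$ solve \eqref{app} on $[0,\tau]$, $\tau\le1$, with $S=0$. Writing $\dot\bU=\bU_t+\bU\cdot\nabla\bU$, assume that
\begin{equation}\label{ref}
\sup_{t\le\tau}\big(\|r\|_\infty+\|\nabla r\|_6+\|\nabla r^{\gamma-1}\|_6\big)+\int_0^\tau\big(\|\nabla\bU\|_\infty+\|\nabla\dot\bU\|_2^2\big)\dd t\le K_* .
\end{equation}
Let $(\rho,\bu,\phi)$ be a weak solution on $[0,\tau]$ of the same mass, with $\sup_t\|\rho\|_3\le K_*$ and $\|\rho_0-r(0)\|_\infty\le1$. Then
\[
\sup_{t\le\tau}\|\rho-r\|_1^2\le C(K_*)\big(\|\rho_0-r(0)\|_\infty+\delta^2\big),
\]
where $C(K_*)$ is independent of $\delta$.
\end{lemma}

\begin{proof}
Put $z=\rho-r$, $\mathbf e=\bu-\bU$, $\varphi=\phi-\Phi$ and
$\mathcal E=\int(\frac12\rho|\mathbf e|^2+G(\rho|r)+\frac\iota2|\nabla\varphi|^2)$.
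As in \cite{FJN}, test the weak momentum equation with $\bU$, and the weak continuity equation with $|\bU|^2/2$, $W'(r)$ and $\Phi$. These functions are admissible by density. Combining the results with \eqref{ei} and the equations for $(r,\bU,\Phi)$, we obtain for a.e.\ $t$
\begin{align*}
\mathcal E(t)+\int_0^t\fa(\mathbf e,\mathbf e)\dd t'\le\mathcal E(0)-\int_0^t\!\!\int\Big[&\big(z(\dot\bU+\nabla W'(r)-\iota\nabla\Phi)-\delta\dot\bU\big)\cdot\mathbf e+\rho\,(\mathbf e\cdot\nabla\bU)\cdot\mathbf e\\
&+(\gamma-1)G(\rho|r)\divv\bU+\iota\,\Delta\varphi\,\bU\cdot\nabla\varphi\Big]\dd t' .
\end{align*}
The last three terms are bounded by $C\|\nabla\bU\|_\infty\mathcal E$. For the final one, use $\Delta\varphi\nabla\varphi=\divv(\nabla\varphi\otimes\nabla\varphi)-\frac12\nabla|\nabla\varphi|^2$. The first term is at most
\[
\frac\mu4\|\nabla\mathbf e\|_2^2+C(1+\|\nabla\dot\bU\|_2^2)(\|z\|_{3/2}^2+\delta^2).
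\]

Near vacuum $\mathcal E$ need not control $\|z\|_{3/2}^2$, so we add a second functional. Let $\Psi(z)=\sqrt{1+z^2}-1$. Splitting at $|z|=1$ and using $\|z\|_3\le C$ gives $\|z\|_{3/2}^2\le C\int\Psi(z)$. We have $z_t+\divv(z\bu)=-\divv(r\mathbf e)$, $|\Psi-z\Psi'|\le\min\{1,\Psi\}$ and $|\Psi'|^2\le2\Psi$. So Lemma~\ref{ren} gives
\[
\ddt\int\Psi(z)\le\frac\mu4\|\nabla\mathbf e\|_2^2+C(1+\|\nabla\bU\|_\infty)\int\Psi(z).
\]
Gronwall's inequality for $\mathcal E+\int\Psi(z)$ completes the proof.
\end{proof}

\subsection{A finite cascade}

Let $\mathcal D$ be the set of nonnegative $r\in C_c(\Omega)$ with the following properties: $r$ is even in $x_1$, all positive powers of $r$ are smooth, $\langle r\rangle=\bar\rho$, $\max r<\bar\rho+\xi$, and $r>0$ on $\{|x|\le1/2\}$. This set is not empty. Fix a radial $\Theta\in C_c^\infty(\{|x|<1/2\})$ with $\Theta\ge0$ and $\int\Theta=1$.

We use Section~\ref{s3} with $q_0=3\gamma$, $\widehat\rho=\|\bar\rho\|_{3\gamma}+1$, $M=T_0=1$ and $E_0=\varepsilon$. This needs no restriction on the viscosities. We may assume $\xi$ so small that Corollary~\ref{glob} applies to all densities of mean $\bar\rho$ that satisfy \eqref{reg} and lie within $L^{3\gamma}$ distance $\xi$ of $\mathcal D$.

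\begin{proposition}\label{casc}
There is $C_\gamma\ge3\gamma$, depending only on $\gamma$, such that the following holds with $q_*=C_\gamma/\kappa$. Given $r\in\mathcal D$, $K\ge2$ and $\xi'>0$, there is $K_*$ such that, for all small $\delta$, one can find $\rho_0\in\mathcal D$ and $\tau\in(0,1/K]$ with these properties:
\begin{itemize}
\item[\textup{(a)}] $\|\rho_0-r\|_\infty\le\xi'$, and $\rho_0-r$ is a multiple of $\Theta$ outside $B(x_*,\xi')$.
\item[\textup{(b)}] The solution of \eqref{app} with data $(\rho_0,\mathbf 0)$ has $S=0$ and obeys the bounds \eqref{ref} on $[0,\tau]$. Its density satisfies $\|\rho(\tau)\|_{q_*}\ge K+1$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $\max r+\xi'<\bar\rho+\xi$. In this proof $c$, $C$ and the constants in $O(\cdot)$ and $\asymp$ depend only on $\gamma$. Two small numbers $\eta,c_0\in(0,1)$, also depending only on $\gamma$, are fixed in Steps 2--4. The other parameters are chosen in the order $T,\epsilon',n_0,R,n,\delta$.

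\textbf{Step 1. The data.} Let $\epsilon=c_0\eta^2\kappa$ and $0<\epsilon'\le\epsilon$. Put $\epsilon_k=\epsilon'$ for $k\le n_0$ and $\epsilon_k=\epsilon$ for $n_0<k\le n$. Define
\[
\Lambda_k=\exp\sum_{j<k}\epsilon_j,\qquad h_k=20^{-k}R,\qquad\omega_k=\frac{\eta h_k}{\Lambda_k},\qquad d(x)=\frac{1-|x|^2}2 .
\]
The $k$th strip is $\{x_2<0,\ |x_1|\le\omega_k,\ h_k\le d\le2h_k\}$, and $\Lambda_k$ is the factor by which we intend to compress it. Fix a nonzero $\psi:\R^2\to[0,1]$, supported in $[-1,1]\times[1,2]$ and even in the first variable, all of whose positive powers are smooth. For $A$ in
\[
\Sigma:=\Big\{A\in[0,\infty)^n:\ \max_k\frac{\epsilon TA_k}{\eta\epsilon_k}=1\Big\},
\]
define $\rho_0^k$, supported in the $k$th strip, and $\rho_0$ by
\[
P(\rho_0^k)=\nu A_k\,\psi\Big(\frac{x_1}{\omega_k},\frac{d(x)}{h_k}\Big),\qquad\rho_0=r-\Big(\sum_k\int\rho_0^k\Big)\Theta+\sum_k\rho_0^k .
\]
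Let $4d_0$ be the distance from the support of $r$ to $\partial\Omega$. Since $A_k\le\eta/T$, we can take $R\le\min\{\eta\kappa,d_0,\xi'\}$ so small, independently of $n$ and $A$, that two conditions hold. First, $\|\rho_0-r\|_{3\gamma}\le\xi$. Second, the multiple of $\Theta$ is smaller than both $\xi'$ and $\min_{|x|\le1/2}r$. For small $\delta$ the solution then exists on $[0,1]$ for every $A\in\Sigma$. By uniqueness it is symmetric under reflection in the $x_2$ axis.

Transport the support of $r$ and the strips by the flow. This splits the pressure as $P=P^0+\sum_{k=1}^nP^k$. Put $\bw^k=\cL^{-1}\nabla P^k$. Each of the fields $\bv,\bw^0,\dots,\bw^n$ vanishes on $\partial\Omega$, and its first component vanishes on the axis $x_1=0$.

By \eqref{vv}, $\|\bu\|_\infty$ is bounded by a multiple of $X^{1/2}+X^{1/3}$. Using \eqref{A1}, \eqref{lip}, \eqref{ker} and the bound on $\|P\|_1$, choose $T\le1/K$ so that no particle moves farther than $d_0$ during $[0,T]$, and
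\begin{equation}\label{ext}
\int_0^Tg\dd t\le\eta,\qquad g:=\|\nabla\bv\|_\infty+\|\nabla\bw^0\|_{L^\infty(\Omega\cap B(x_*,d_0))}.
\end{equation}
The constants of Section~\ref{s3} are uniform in the data, so $T$ is independent of $\epsilon',n_0,R,n,A,\delta$. By \eqref{div}, $\divv\bw$ is uniformly bounded below on the transported support of $r$. With \eqref{ext}, the density there is bounded on $[0,T]$, uniformly in $\delta$ and $A$.

\textbf{Step 2. Motion of the strips.} The boundary condition and the symmetry give $\nabla\bw^k(x_*)=\operatorname{diag}(0,-b_k)$. Writing $x=x_*+y$, we have $d=y_2-|y|^2/2$, and \eqref{div} gives
\begin{equation}\label{bk}
b_k=\frac1{\pi\nu}\int\Big(2\kappa\operatorname{Re}\frac1{(y_2+iy_1)^2}+1-2\kappa\Big)P^k .
\end{equation}
For $1\le k\le n$ set
\begin{gather*}
B_k=\sum_{1\le j<k}b_j,\qquad J_k=\exp\int_0^tB_k\dd t',\qquad H_k=\frac{h_k}{J_k},\qquad p_k=A_kJ_k^\gamma,\\
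I_k(t)=\frac1{\epsilon_k}\max\Big\{\int_0^tb_k\dd t',\ \frac\epsilon\eta\int_0^tp_k\dd t'\Big\}.
\end{gather*}
Let $\tau=\tau(A)$ be the first time at which $\max_kI_k=1$, or $T$ if this does not happen earlier. On $[0,\tau]$,
\begin{equation}\label{clock}
J_k\le\Lambda_k,\qquad\omega_k\le\eta H_k,\qquad\int_0^\tau p_k\dd t\le\eta .
\end{equation}
We claim that on $[0,\tau]$ every trajectory $x(t)$ from the $k$th strip satisfies
\begin{equation}\label{traj}
|x_1(t)|\le(1+C\eta)\omega_k,\quad d(x(t))=(1+O(\eta))\frac{d(x(0))}{J_k},\quad\rho(x(t),t)=(1+O(\eta))J_k\rho_0(x(0)).
\end{equation}

By continuity, it suffices to prove this while assuming the same statements for all $k$ with factors in $[1/2,2]$. The density is then bounded independently of $\delta$, so $S=0$ for small $\delta$. For small $\eta$, on the $k$th transported strip,
\[
|y_1|\le2\omega_k,\quad H_k/2\le d\le y_2\le|y|\le5H_k,\quad P^k\le C\nu p_k,\quad\text{and}\quad\int P^k\le C\nu p_k\omega_kH_k .
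\]
By \eqref{bk} and $R\le\eta\kappa$, inductively in $k$,
\begin{equation}\label{bk2}
b_k=(1+O(\eta))\frac{2\kappa}{\pi\nu}\int\frac{P^k}{d^2},\qquad0\le b_k\le Cp_k .
\end{equation}
Hence $1\le J_k\le J_{k+1}$ and $H_{k+1}\le H_k/20$. Let $x$ lie in the $k$th transported strip. We estimate each part of the velocity at $x$, using \eqref{ker}.

\emph{Larger strips, $1\le j<k$.} The set $\Omega\cap B(x_*,5H_k)$ is convex and lies at distance at least $H_j/4$ from the $j$th strip. On it $|\nabla^2\bw^j|\le Cp_j/H_j$, so
\[
|\nabla\bw^j-\operatorname{diag}(0,-b_j)|\le Cp_jH_k/H_j\le C\,20^{j-k}p_j .
\]
Integrate horizontally from the axis to estimate $w_1^j$, and from $x_*$ to estimate $\bw^j$. Since $\nabla d=(0,1)-y$, we get
\[
\frac{|w_1^j|}{\omega_k}+\frac{|\bw^j\cdot\nabla d+b_jd|}{H_k}+|\divv\bw^j+b_j|\le C\,20^{j-k}p_j .
\]

\emph{Smaller strips, $j>k$.} On $\{y_2\ge H_k/2\}$ we have $|\bw^j|/H_k+|\nabla\bw^j|\le Cp_j(H_j/H_k)^2\le C\,20^{k-j}p_j$. Integration from the axis gives the same bound for $|w_1^j|/\omega_k$.

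\emph{The strip itself.} By \eqref{ker} and \eqref{div}, $|\bw^k|/H_k+|\divv\bw^k|\le Cp_k$. The function $|\operatorname{Re}(\bar z-\bar\zeta)^{-1}|$ has integral at most $\pi$ over each vertical line. With the second bound in \eqref{ker}, this gives $|w_1^k|\le Cp_k\omega_k$.

\emph{The remaining field.} We have $|v_1+w_1^0|\le2g\omega_k$ and $|\bv+\bw^0|\le5gH_k$.

Summing these contributions,
\[
\frac{|u_1|}{\omega_k}+\Big|\frac{\bu\cdot\nabla d}d+B_k\Big|+|\divv\bu+B_k|\le C\Big(g+\sum_j20^{-|j-k|}p_j\Big).
\]
By \eqref{ext} and \eqref{clock}, the right side has time integral at most $C\eta$. The three terms on the left control the derivatives of $x_1/\omega_k$, $\log(J_kd)$ and $\log(\rho/J_k)$ along the trajectory. This proves \eqref{traj} for small $\eta$.

Insert \eqref{traj} in \eqref{bk2} and use that the measure $\rho\dd x$ is transported. We obtain
\begin{equation}\label{ode}
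b_k=(1+O(\eta))\,m_kJ_k^{\gamma+1},\qquad m_k:=\frac{2\kappa}{\pi\nu}\int\frac{P(\rho_0^k)}{d^2}\asymp\frac{\kappa\eta A_k}{\Lambda_k}.
\end{equation}

\textbf{Step 3. A Riccati inequality.} Let $\beta_k=\sum_{j<k}m_jJ_j^{\gamma+1}$, so that $J_k'/J_k=B_k=(1+O(\eta))\beta_k$. Put $\varsigma=(3\gamma+1)/4$. Since $\gamma>1$, we have $(\gamma+1)/2<\varsigma<\gamma$. For small $\eta$,
\[
0\le\beta_k'\le(\gamma+1)(1+C\eta)\sum_{j<k}(\beta_{j+1}-\beta_j)\beta_j\le\frac{\gamma+1}2(1+C\eta)\beta_k^2\le\varsigma\beta_k\frac{J_k'}{J_k}.
\]
Thus $\beta_k$ is nondecreasing in time and $\beta_kJ_k^{-\varsigma}$ is nonincreasing. If $\beta_k\not\equiv0$, substitute $\mathrm dt\asymp\mathrm dJ_k/(J_k\beta_k)$ and use $\beta_k(\tau)(J_k/J_k(\tau))^\varsigma\le\beta_k\le\beta_k(\tau)$. For $l\in\{\gamma,\gamma+1\}$ this gives
\begin{equation}\label{ric}
c\,\frac{J_k(\tau)^l-1}{\beta_k(\tau)}\le\int_0^\tau J_k^l\dd t\le C\,\frac{J_k(\tau)^l}{\beta_k(\tau)}.
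\end{equation}
Consequently
\begin{equation}\label{rev}
J_k(\tau)\int_0^\tau J_k^\gamma\dd t\le C\int_0^\tau J_k^{\gamma+1}\dd t .
\end{equation}
Indeed, \eqref{rev} follows from \eqref{ric} if $J_k(\tau)\ge2$, and from $J_k\ge1$ otherwise.

\textbf{Step 4. Choice of the amplitudes.} Since $p_k\ge A_k$, the definition of $\Sigma$ forces $\max_kI_k(\tau)=1$.

Fix $\delta$. By \eqref{A3} and the proof of Lemma~\ref{loc}(iii), the solutions for $A\in\Sigma$ form a bounded family on $[0,1]$. By Lemma~\ref{loc}(i), the functions $b_k,p_k,I_k$ are jointly continuous in $(t,A)$. If $A_k=0$, then $I_k\equiv0$. If $I_k(\tau)=1$, then $A_k>0$, so $b_k(\tau),p_k(\tau)>0$ and $I_k$ exceeds $1$ immediately after $\tau$. Hence $\tau$ is continuous on $\Sigma$.

The sets $F_k=\{A:I_k(\tau(A))=1\}$ are therefore closed. They cover $\Sigma$, and $F_k$ misses $\{A_k=0\}$. Radial projection identifies $\Sigma$ with the simplex and preserves the faces. By Lemma~\ref{kkm} there is $A\in\Sigma$ with $I_k(\tau)=1$ for every $k$. We fix this $A$, which may depend on $\delta$.

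We claim that
\begin{equation}\label{hit}
J_k(\tau)=\Lambda_k,\qquad\int_0^\tau b_k\dd t=\epsilon_k\qquad(1\le k\le n).
\end{equation}
We have $J_1=\Lambda_1=1$. If $J_k(\tau)=\Lambda_k$, then \eqref{ode} and \eqref{rev} give $\int_0^\tau b_k\dd t\ge c\kappa\eta\int_0^\tau p_k\dd t$. This $c$ does not depend on $c_0$, and we fix $c_0\le c$. The maximum defining $I_k(\tau)$ is then attained by its first entry. So $\int_0^\tau b_k\dd t=\epsilon_k$, which gives $J_{k+1}(\tau)=\Lambda_{k+1}$.

\textbf{Step 5. The initial amplitudes are small.} Let $A_*=a(\xi')^\gamma/\nu$. Property (a) and $\rho_0\in\mathcal D$ follow once $A_k\le A_*$ for all $k$. For $k\le n_0$ we have $A_k\le\eta\epsilon'/(\epsilon T)$, and we choose $\epsilon'$ to make this at most $A_*$.

Let $k>n_0$, and require $e^{n_0\epsilon'}\ge2$. By \eqref{ode} and the definitions of $\Sigma$ and $\epsilon$,
\[
\beta_k(0)\le\frac CT\sum_j\frac{\epsilon_j}{\Lambda_j}\le\frac CT,\qquad\text{hence}\qquad\beta_k(\tau)\le\frac CT\Lambda_k^\varsigma .
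\]
Now \eqref{clock} and \eqref{ric} give $\eta\ge A_k\int_0^\tau J_k^\gamma\dd t\ge cA_kT\Lambda_k^{\gamma-\varsigma}$. Thus $A_k\le CT^{-1}e^{-(\gamma-\varsigma)n_0\epsilon'}$, which is at most $A_*$ for large $n_0$.

\textbf{Step 6. Growth.} For $k>n_0$, \eqref{hit}, \eqref{ode} and \eqref{ric} give
\[
\epsilon\le C\,\frac{m_k\Lambda_k^{\gamma+1}}{\beta_k(\tau)}=C\,\frac{\beta_{k+1}(\tau)-\beta_k(\tau)}{\beta_k(\tau)}.
\]
Also $\beta_{n_0+1}(\tau)\ge c$, because $J_{n_0+1}(\tau)\ge2$ and $\tau\le1$. Therefore $b_n(\tau)\ge c\epsilon(1+c\epsilon)^{n-n_0-1}$. On the other hand $H_n(\tau)\ge60^{-n}R$. By \eqref{bk2} and H\"older's inequality,
\[
b_n(\tau)\le\frac{Ca}\nu\,(60^{-n}R)^{-2\gamma/q_*}\|\rho(\tau)\|_{q_*}^\gamma .
\]
Since $\epsilon=c_0\eta^2\kappa$, we can choose $C_\gamma$, depending only on $\gamma$, so that $60^{2\gamma/q_*}<1+c\epsilon$. Then $\|\rho(\tau)\|_{q_*}\ge K+1$ for a large $n$ that does not depend on $\delta$.

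It remains to check \eqref{ref}. With $n$ fixed, each positive power of $\rho_0$ is bounded in $C^1$, uniformly in $A$ and $\delta$. Since $\varrho\dot\bu=-\nabla P+\iota\rho\nabla\phi$ at $t=0$, and $|\nabla P|/\sqrt\rho$ is a multiple of $|\nabla\rho^{\gamma-1/2}|$, the number $X(0)$ is uniformly bounded. So is $\int_0^\tau D\dd t$, by \eqref{A3}. The density is uniformly bounded by Steps 1 and 2. Lemma~\ref{loc}(ii) now bounds $\nabla\rho$ in $L^\infty_tL^6$ and $\bu$ in $L^2_tW^{2,6}$. Finally $f=\rho^{\gamma-1}$ solves $\dot f=-(\gamma-1)f\divv\bu$, so it obeys an inequality of the form \eqref{grad}. This bounds $\nabla f$ in $L^\infty_tL^6$.
\end{proof}

\subsection{Construction of the initial density}

Call an initial density of mean $\bar\rho$ \emph{$K$-good} if it has a weak solution on $[0,1/K]$ with $\sup_t\|\rho\|_{q_*}\le K$. By weak continuity, this supremum equals the essential supremum.

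Given $r,K,\xi'$, let $r'\in\mathcal D$ be the datum of Proposition~\ref{casc}, and let $\tilde r$ be the density of the corresponding approximate solution. For any $\rho\ge0$ we have $0\le(\tilde r-\rho)_+\le K_*$, and hence at time $\tau$
\[
\|\rho\|_{q_*}\ge\|\tilde r\|_{q_*}-\|(\tilde r-\rho)_+\|_{q_*}\ge K+1-K_*^{1-1/q_*}\|\tilde r-\rho\|_1^{1/q_*}.
\]
Since $K_*$ is independent of $\delta$, Lemma~\ref{stab} lets us fix $\delta$ and $\xi''>0$ so that no density within uniform distance $\xi''$ of $r'$ is $K$-good.

Start from any $r_1\in\mathcal D$ and $\xi_1=1$. Given $r_j$, apply this construction with $K=j+1$ and $\xi'=2^{-j}\min_{i\le j}\xi_i$. Call the outcome $r_{j+1}=r'$ and $\xi_{j+1}=\xi''$. The sequence $r_j$ converges uniformly to some $\rho_0\in C(\overline\Omega)$ of mean $\bar\rho$, with $0\le\rho_0\le\bar\rho+\xi$. By property (a), $\rho_0$ is smooth away from $x_*$.

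Since $\|\rho_0-r_j\|_\infty\le\xi_j$, the density $\rho_0$ is not $j$-good for any $j\ge2$. A weak solution with $\rho\in L^\infty(0,T;L^q)$, for some $T>0$ and $q\ge q_*$, would make it $j$-good for all large $j$. This proves Theorem~\ref{t2}. \qed

\begin{thebibliography}{99}\small
\bibitem{Acq} P. Acquistapace, On BMO regularity for linear elliptic systems, \emph{Ann. Mat. Pura Appl.} 161 (1992), 231--269.
\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.
\bibitem{CL} G. Cai, J. Li, Existence and exponential growth of global classical solutions to the compressible Navier--Stokes equations with slip boundary conditions in 3D bounded domains, arXiv:2102.06348.
\bibitem{CMZ} D. C\'ordoba, L. Mart\'inez-Zoroa, F. Zheng, Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$, arXiv:2308.12197.
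\bibitem{DT} R. Danchin, P. Tolksdorf, Critical regularity issues for the compressible Navier--Stokes system in bounded domains, \emph{Math. Ann.} 387 (2023), 1903--1959.
\bibitem{DHP} R. Denk, M. Hieber, J. Pr\"uss, Optimal $L^p$--$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, \emph{Math. Z.} 257 (2007), 193--224.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.
\bibitem{E} T. M. Elgindi, Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$, \emph{Ann. of Math.} 194 (2021), 647--727.
\bibitem{FL} X. Fan, J. Li, Global classical solutions to 3D compressible Navier--Stokes system with vacuum in bounded domains under non-slip boundary conditions, arXiv:2112.13708.
\bibitem{FJN} E. Feireisl, B. J. Jin, A. Novotn\'y, Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system, \emph{J. Math. Fluid Mech.} 14 (2012), 717--730.
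\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 3 (2001), 358--392.
\bibitem{GHH} M. Gei{\ss}ert, H. Heck, M. Hieber, On the equation $\divv u=g$ and Bogovski\u{\i}'s operator in Sobolev spaces of negative order, \emph{Oper. Theory Adv. Appl.} 168 (2006), 113--121.
\bibitem{H95} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995), 215--254.
\bibitem{H05} D. Hoff, Compressible flow in a half-space with Navier boundary conditions, \emph{J. Math. Fluid Mech.} 7 (2005), 315--338.
\bibitem{HP} D. Hoff, M. Perepelitsa, Instantaneous boundary tangency and cusp formation in two-dimensional fluid flow, \emph{SIAM J. Math. Anal.} 41 (2009), 753--780.
\bibitem{HLX} X. Huang, J. Li, Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 65 (2012), 549--585.
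\bibitem{HXY} X. Huang, Z. Xin, W. Yan, Global weak solutions with higher regularity to the compressible Navier--Stokes equations under Dirichlet boundary conditions, arXiv:2411.02007.
\bibitem{KS} A. Kiselev, V. \v{S}ver\'ak, Small scale creation for solutions of the incompressible two-dimensional Euler equation, \emph{Ann. of Math.} 180 (2014), 1205--1220.
\bibitem{KKM} B. Knaster, C. Kuratowski, S. Mazurkiewicz, Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe, \emph{Fund. Math.} 14 (1929), 132--137.
\bibitem{L} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}, Oxford University Press, 1998.
\bibitem{MN} A. Matsumura, T. Nishida, Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids, \emph{Comm. Math. Phys.} 89 (1983), 445--464.
\bibitem{P14} M. Perepelitsa, Weak solutions of the Navier--Stokes equations for compressible flows in a half-space with no-slip boundary conditions, \emph{Arch. Ration. Mech. Anal.} 212 (2014), 709--726.
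\bibitem{P18} M. Perepelitsa, Weak solutions for the compressible Navier--Stokes equations in the intermediate regularity class, in \emph{Handbook of Mathematical Analysis in Mechanics of Viscous Fluids}, Springer, 2018.
\bibitem{Sol} V. A. Solonnikov, On boundary value problems for linear parabolic systems of differential equations of general form, \emph{Trudy Mat. Inst. Steklov.} 83 (1965), 3--163.
\bibitem{SWZ} Y. Sun, C. Wang, Z. Zhang, A Beale--Kato--Majda blow-up criterion for the 3-D compressible Navier--Stokes equations, \emph{J. Math. Pures Appl.} 95 (2011), 36--47.
\bibitem{WZ1} S. Wang, X. Zhong, Global weak solutions to the isentropic compressible Navier--Stokes equations with vacuum and unbounded density in a half-plane under Dirichlet boundary conditions, arXiv:2601.11852.
\bibitem{WZ} S. Wang, X. Zhong, Global weak solutions with vacuum for isentropic compressible Navier--Stokes and Navier--Stokes--Poisson equations in the unit disk under Dirichlet boundary conditions, arXiv:2611.01792.
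\end{thebibliography}

\end{document}
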